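\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem,hyperref}
\setlist{nolistsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\Res}{\mathsf{Res}}

\begin{document}

\title{A short proof of the Moufang property for polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20E42, 51A50}
\keywords{Polar spaces, Moufang condition, root elations}

\begin{abstract}
We give a short synthetic proof that every polar space of rank at least three is Moufang. One argument covers finite and infinite rank, and it needs no thickness beyond three points on each line. Line elations are obtained from the duality between opposite planes, and the required point elations are products of at most three line elations. We also recover Busch's results that the root elations of an embedded generalized quadrangle extend to the ambient space and are self-projectivities of length~$4$.
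\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Tits \cite{Tits77}, a thick irreducible spherical building is Moufang as soon as its rank is at least three. The proof rests on his extension theorem for isomorphisms of buildings \cite[Theorem~4.1.2]{Tits74}, of which \cite[Theorem~8.5.5]{BC} is a version for polar spaces. Another route to root elations is the classification of polar spaces. M\"uhlherr and Weiss \cite{MW} use it to prove a Moufang condition for the associated Veldkamp quadrangles, also in infinite rank.

The work closest to ours is that of Busch \cite{Busch}, who formulated the Moufang property in terms of point elations and line elations and gave a geometric proof of it. That proof builds both kinds of elations in a quadrangle and extends each kind to rank three, taking as known that the planes of a polar space are Moufang. It reaches higher finite rank by induction, and infinite rank by the embedding theorem of \cite{Johnson}. The passage between the two formulations of the Moufang property uses Tits's rigidity theorem.

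In this article, we prove that \emph{every polar space of finite or infinite rank at least three is Moufang} (Theorem~\ref{main} and Corollary~\ref{roots}), using only the elementary Facts~\ref{basic}, \ref{duality} and~\ref{central}. No extension, rigidity or embedding theorem enters, and there is no induction on the rank. The Moufang property of the planes is proved on the way, and top-thin spaces are included.

Two observations make the proof short. First, two planes opposite a third plane are isomorphic in a canonical way (Lemma~\ref{transport}). This one device produces the elations of the planes and also extends them to the whole space. Second, only line elations have to be constructed, because products of at most three of them supply the point elations.

Several ingredients come from earlier work. The plan of defining a line elation first on $p^\perp\cup q^\perp$, by copying a plane elation from line to line, is that of \cite[Lemma~5.1]{Busch}, and Lemma~\ref{eta} is a version of that statement. Lemma~\ref{connected} is a special case of the connectedness of hyperplane complements (cf.\ \cite{CS}). That the planes are Moufang is due to Tits \cite[\S7]{Tits74}, and composing projections between opposite subspaces is a classical source of collineations (cf.\ \cite{VMpolar}). Section~\ref{GQ}, which the main theorem does not need, uses the configuration of \cite[Lemma~4.4]{Busch}. We prove all of these statements here.

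\section{Preliminaries}

\subsection{Polar spaces}

We use the axioms of Buekenhout and Shult \cite{BS}. Lines are sets of points. We write $x\perp y$ if the points $x$ and $y$ are equal or lie on a common line, and then call them \emph{collinear}. Otherwise they are \emph{opposite}. The set of points collinear with all points of a set $X$ is denoted by $X^\perp$.

\begin{defn}
A \emph{polar space} is a point-line geometry in which each line has at least three points, each point is collinear with exactly one or with all points of any given line, and each point has an opposite point.
\end{defn}

A \emph{subspace} is a set of points containing every line that it meets twice, and $\<X\>$ is the subspace generated by $X$. Each set $X^\perp$ is a subspace. A subspace is \emph{singular} if its points are pairwise collinear. The following holds in arbitrary rank (cf.\ \cite[Chapter~7]{BC}, \cite{Johnson}, \cite[Chapter~7]{Shult}).

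\begin{fact}\label{basic}
Let $\Delta$ be a polar space.
\begin{enumerate}[label=(\roman*)]
\item Distinct collinear points $x,y$ lie on a unique line $xy$. Pairwise collinear points generate a singular subspace, and singular subspaces are projective spaces.
\item If $x$ and $x'$ are opposite, then $\{x,x'\}^\perp$ is a polar space, possibly without lines. The map $v\mapsto xv$ identifies it with the \emph{residue} $\Res(x)$, the geometry of lines and planes through $x$.
\end{enumerate}
\end{fact}

Here a \emph{plane} is a singular subspace of dimension $2$, not assumed to be Desarguesian. The \emph{rank} of $\Delta$ is one more than the supremum of the dimensions of its singular subspaces.

\begin{lem}\label{perp}
Let $\Delta$ be a polar space.
\begin{enumerate}[label=(\roman*)]
\item If $S$ is a singular subspace of finite dimension and $y\notin S$, then $S^\perp$ contains a point opposite $y$. In other words, $S^{\perp\perp}=S$.
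\item If $\Delta$ has a line, every point lies on a line. If $\Delta$ has a plane, every line lies in a plane.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is clear if $S$ is empty or $y\notin S^\perp$. Otherwise, pass to the residue of a point of $S$ and use induction on $\dim S$.

(ii) The first claim is immediate from the axioms. If $\pi$ is a plane and $x$ a point, then $x^\perp\cap\pi$ contains a line, so $x$ lies in a plane. Now apply the first claim to $\Res(x)$.
\end{proof}

\begin{lem}\label{connected}
In a polar space of rank at least $2$, any two points $a,b$ opposite a point $c$ are joined in the collinearity graph by a path of length at most $3$ consisting of points opposite $c$.
\end{lem}

\begin{proof}
We may assume that $a$ and $b$ are opposite and that $\{a,b\}^\perp\subseteq c^\perp$. Choose opposite points $u,v\in\{a,b\}^\perp$ and a third point $a_1$ on $au$. Then $a_1$ is opposite both $c$ and $v$. So the point $b_1$ of $bv$ collinear with $a_1$ differs from $v$, and is therefore opposite $c$. The path is $a,a_1,b_1,b$.
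\end{proof}

Applying this to the point $xy$ of $\Res(x)$ gives the following.

\begin{coro}\label{pencil}
Let $x,y$ be distinct collinear points in a polar space of rank at least $3$. The lines through $x$ not contained in $y^\perp$ form a non-empty set, which is connected under coplanarity.
\end{coro}

\subsection{Projectivities}

Two singular subspaces $S,T$ of the same finite dimension are \emph{opposite} if $S\cap T^\perp=\emptyset$. The references given for Fact~\ref{basic} also cover the next statement.

\begin{fact}\label{duality}
Opposition is symmetric. If $S$ and $T$ are opposite, then $x\mapsto x^\perp\cap T$ is an isomorphism from $S$ onto the dual of $T$.
\end{fact}

In particular, collinearity is a bijection $A\to B$ between opposite lines. As in \cite{Busch}, we \emph{copy} a permutation from $A$ to $B$ by conjugating it with this bijection.

We also need the first properties of central collineations (cf.\ \cite[\S3.1]{BR}).

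\begin{fact}\label{central}
Suppose that a nontrivial collineation of a projective space of finite dimension at least $2$ fixes a hyperplane, its \emph{axis}, pointwise. Then it stabilizes all lines through a unique point, its \emph{center}. Its fixed points are the center and the points of the axis. Every stabilized line not contained in the axis passes through the center.
\end{fact}

Such a collineation is an \emph{elation} if the center lies on the axis. The identity counts as an elation for every incident center and axis.

\section{The Moufang property}

The following notions are those of \cite[\S3]{Busch}.

\begin{defn}
Let $p,q$ be distinct points on a line $L$. A \emph{line elation} with center $(p,L,q)$ is a collineation that fixes $L$ pointwise and stabilizes every singular subspace through $p$ or $q$.

Let $L,L'$ be noncoplanar lines through a point $c$. A \emph{point elation} with center $(L,c,L')$ is a collineation that fixes $L\cup L'$ pointwise and stabilizes every singular subspace through $c$.
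\end{defn}

To stabilize all singular subspaces through a point, it suffices to stabilize all lines through it.

\begin{defn}\label{Moufang}
A polar space is \emph{Moufang} if the following hold for all centers.
\begin{enumerate}
\item[(M1)] For $x\in L\setminus\{c\}$ and $x'\in L'\setminus\{c\}$, the point elations with center $(L,c,L')$ act transitively on the points of $\{x,x'\}^\perp$ opposite $c$.
\item[(M2)] For each line $A$ through $p$ not coplanar with $L$, the line elations with center $(p,L,q)$ act transitively on $A\setminus\{p\}$.
\end{enumerate}
\end{defn}

In finite rank $n$ there is also the classical formulation. A \emph{frame} consists of points $p_{\pm1},\dots,p_{\pm n}$ such that $p_i$ is opposite $p_j$ exactly when $i=-j$. Its \emph{apartment} is the set of non-empty singular subspaces generated by points of the frame. Let $I=\{1\}$ or $I=\{1,2\}$. The members $S$ of the apartment with
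\[
|\{i\in I : p_i\in S\}|\ \geq\ |\{i\in I : p_{-i}\in S\}|
\]
form a \emph{root}, of the \emph{first} or \emph{second kind} respectively. Those with strict inequality form its \emph{interior}. A \emph{root elation} is a collineation stabilizing every singular subspace that contains, or is contained in, a member of the interior. In the language of buildings, it thus fixes all chambers on the interior panels of the root. The classical condition asks that the root elations of each root act transitively on the apartments containing that root. We verify both formulations directly.

\section{Elations of polar spaces}

Throughout this section, $\Delta$ is a polar space of finite or infinite rank at least $3$.

\subsection{Planes and translations}

\begin{lem}\label{transport}
Let $L$ be a line, and let $\pi,\pi'$ be planes with $\pi\cap L^\perp=\pi'\cap L^\perp=\{z\}$. Then there is an isomorphism $f\colon\pi\to\pi'$ fixing $z$ such that
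\begin{enumerate}[label=(\roman*)]
\item $x^\perp\cap L=f(x)^\perp\cap L$ for all $x\in\pi$;
\item $f(x)=x'$ whenever $x\in\pi$ and $x'\in\pi'$ lie on a line that meets $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Neither plane meets $L$, since a plane through a point of $L$ has at least a line in $L^\perp$. By Lemma~\ref{perp} there is a point $w\in L^\perp$ opposite $z$. The plane $\sigma=\<L,w\>$ is opposite both $\pi$ and $\pi'$. By Fact~\ref{duality}, the rule
\[
x^\perp\cap\sigma=f(x)^\perp\cap\sigma
\]
defines an isomorphism $f\colon\pi\to\pi'$. It fixes $z$ and satisfies (i). In (ii), let the line meet $L$ in $y$, so that $y\neq x,x'$. Every point of $\sigma$ is collinear with $y$. Hence it is collinear with $x$ if and only if it is collinear with $x'$.
\end{proof}

Fix a line $A$ and a point $p\in A$. For each line $K\neq A$ through $p$ that is coplanar with $A$, let $E(K)$ be the group induced on $A$ by the elations of the plane $\<A,K\>$ with center $p$ and axis $K$.

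\begin{lem}\label{translations}
The group $E(K)$ is transitive on $A\setminus\{p\}$ and does not depend on $K$.
\end{lem}

\begin{proof}
Let $S(K)$ be the set of permutations of $A$ obtained as follows. Choose a third line $C$ through $p$ in $\<A,K\>$ and points $k_1,k_2\in K\setminus\{p\}$. Project $A$ onto $C$ from $k_1$, and then $C$ onto $A$ from $k_2$. Any $m\in A\setminus\{p\}$ can be sent to any $m'\in A\setminus\{p\}$ in this way: take $c\in C\setminus\{p\}$, $k_1=cm\cap K$ and $k_2=cm'\cap K$. Since $E(K)$ acts freely on $A\setminus\{p\}$, every inclusion $S(K')\subseteq E(K)$ is an equality. Moreover, a nontrivial element of $S(K')$ has $k_1\neq k_2$ and so fixes only $p$. By Fact~\ref{central}, it lies in $E(K)$ as soon as it extends to a collineation of $\<A,K\>$ fixing $K$ pointwise.

\smallskip
\textbf{Step 1.} \emph{If $K$ and $K'$ are not coplanar, then $S(K')=E(K)$.}

Let $s\in S(K')$ be given by $C\subseteq\<A,K'\>$ and $k_1,k_2\in K'$. Pick $k\in K\setminus\{p\}$. The polar space $\{k,k_1\}^\perp$ contains $A$, so by Lemma~\ref{perp} it contains a point $q\in p^\perp\setminus A^\perp$. Then
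\[
q^\perp\cap\<A,K\>=K\qquad\text{and}\qquad q^\perp\cap\<A,K'\>=K'.
\]
In particular $q\notin C^\perp$, so $D=C^\perp\cap\<q,K\>$ is a line through $p$ that misses $q$. Put $\pi=\<A,K\>$ and $\pi'=\<C,D\>$. These planes meet $q^\perp$ in $K$ and $D$, respectively. Both lines lie in $\<q,K\>$, and $k_i^\perp\cap\<q,K\>=pq$. Hence
\[
\pi\cap(qk_i)^\perp=\pi'\cap(qk_i)^\perp=\{p\}\qquad(i=1,2).
\]
Let $f_i\colon\pi\to\pi'$ be given by Lemma~\ref{transport} for the line $qk_i$. By part (ii) of that lemma, $f_i$ projects $A$ onto $C$ from $k_i$, and $K$ onto $D$ from $q$. Thus $f_2^{-1}f_1$ extends $s$ and fixes $K$ pointwise.

\smallskip
\textbf{Step 2.} \emph{If $K$ and $K'$ are not coplanar, then $E(K')=E(K)$.}

For every $K$, Lemma~\ref{perp} provides a line $K'$ as in Step~1. So $E(K)$ is always transitive on $A\setminus\{p\}$. As $p$, $A$ and $K$ were arbitrary, all planes of $\Delta$ are Moufang. Therefore each of the two projections defining an element of $S(K')$ is induced by an elation of $\<A,K'\>$ with axis $K'$ and center $k_i$. The product of these elations fixes $K'$ pointwise. Hence $E(K')=S(K')=E(K)$.

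\smallskip
\textbf{Step 3.} \emph{If $K$ and $K'$ are coplanar, then $E(K')=E(K)$.}

The singular subspace $T=\<A,K,K'\>$ has dimension $2$ or $3$. It has a hyperplane $H$ containing $A$ but neither $K$ nor $K'$. Choose $w\in H^\perp\setminus T^\perp$. The line $pw$ is coplanar with $A$, but with neither $K$ nor $K'$. By Step~2, $E(K)=E(pw)=E(K')$.
\end{proof}

We call the elements of this group the \emph{translations} of $(A,p)$.

\subsection{Line elations}

Fix a line $L=pq$. Let $\mathcal A$ be the set of lines through $p$ not contained in $q^\perp$, and $\mathcal B$ the set of lines through $q$ not contained in $p^\perp$. Every member of $\mathcal A$ is opposite every member of $\mathcal B$. Fix $A_0\in\mathcal A$ and points $m,m'\in A_0\setminus\{p\}$.

\begin{lem}\label{eta}
There is a permutation $\eta$ of $p^\perp\cup q^\perp$ with $\eta(m)=m'$ such that
\begin{enumerate}[label=(\roman*)]
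\item $\eta$ fixes $L^\perp$ pointwise and stabilizes each line of $\mathcal A\cup\mathcal B$;
\item for $a\in p^\perp\setminus L^\perp$ and $b\in q^\perp\setminus L^\perp$, we have $a\perp b$ if and only if $\eta(a)\perp\eta(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the translation of $(A_0,p)$ that maps $m$ to $m'$. Copy it to some $B_0\in\mathcal B$, and from there to every $A\in\mathcal A$, and call the result $\eta_A$.

Let $A,A'\in\mathcal A$ span a plane $\beta$, and suppose that $\eta_A$ is a translation. By Lemma~\ref{translations}, it extends to an elation $e$ of $\beta$ with center $p$ and axis $K=q^\perp\cap\beta$. For any $B\in\mathcal B$, some point $k\in K\setminus\{p\}$ lies in $B^\perp$, and the composite $A\to B\to A'$ is the projection from $k$. It commutes with $e$, because $e$ fixes $k$. So $\eta_A$ and $e|_{A'}$ have the same copy on every $B\in\mathcal B$. For $B=B_0$ this shows that $\eta_{A'}=e|_{A'}$, which is again a translation.

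By Corollary~\ref{pencil}, it follows that all the $\eta_A$ have the same copy $\eta_B$ on a given $B\in\mathcal B$. Let $\eta$ be the union of all $\eta_A$, all $\eta_B$ and the identity on $L^\perp$.
\end{proof}

\begin{prop}\label{line}
There is a line elation with center $(p,L,q)$ that maps $m$ to $m'$ and fixes $L^\perp$ pointwise.
\end{prop}

\begin{proof}
It suffices to extend $\eta$ to a collineation. A line $M$ opposite $L$ is of the form $ab$ for unique points $a\in p^\perp\setminus L^\perp$ and $b\in q^\perp\setminus L^\perp$. By Lemma~\ref{eta}, $M'=\eta(a)\eta(b)$ is again a line opposite $L$. Let
\[
\phi_M\colon M\to L\to M'
\]
be the composite of the two collinearity bijections. It agrees with $\eta$ on $a$ and $b$.

\smallskip
\textbf{Step 1.} \emph{The maps $\phi_M$ fit together in a plane.}

Let $\pi$ be a plane through $M$. It meets $L^\perp$ in a single point $z$, and its lines opposite $L$ are those that miss $z$. The point $z$ is collinear with all points of $pa$ and $qb$. So $\pi'=\<z,M'\>$ is a plane, and it too meets $L^\perp$ only in $z$. Let $f\colon\pi\to\pi'$ be as in Lemma~\ref{transport}. We claim that $\phi_N=f|_N$ for every line $N$ of $\pi$ missing $z$.

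Write $N=a_1b_1$ with $a_1\in za$ and $b_1\in zb$. The point $\eta(a_1)$ lies on $pa_1$, and it is collinear with $\eta(b)$ because $a_1\perp b$. Therefore
\[
\eta(a_1)\in\eta(b)^\perp\cap\<p,z,a\>=z\eta(a)\subseteq\pi'.
\]
Lemma~\ref{transport}(ii) gives $f(a_1)=\eta(a_1)$, and by symmetry $f(b_1)=\eta(b_1)$. So $f(N)=N'$, and the claim follows from Lemma~\ref{transport}(i).

\smallskip
\textbf{Step 2.} \emph{The maps $\phi_M$ define a permutation $\phi$.}

Let $x\notin L^\perp$, and let $y$ be the point of $L$ collinear with $x$. A line $M$ through $x$ is opposite $L$ exactly when $M\not\subseteq y^\perp$. By Corollary~\ref{pencil} and Step~1, such lines exist and $\phi(x):=\phi_M(x)$ does not depend on $M$. On $L^\perp$, let $\phi$ be the identity. Then $\phi$ extends $\eta$. The same construction applied to $\eta^{-1}$ yields the inverse of $\phi$.

\smallskip
\textbf{Step 3.} \emph{The permutation $\phi$ preserves collinearity.}

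We first show that $\phi$ maps every line $N$ disjoint from $L$ onto a line. This is clear if $N\subseteq L^\perp$ or if $N$ is opposite $L$. Otherwise, $N\subseteq y^\perp$ for some $y\in L$, and there is a point $x\in N\setminus L^\perp$. By Lemma~\ref{perp}, some $v\in N^\perp$ is opposite $y$. The plane $\<N,v\>$ contains the line $xv$, which is opposite $L$. By Step~1, $\phi$ maps this plane isomorphically onto a plane, so $\phi(N)$ is a line.

It remains to consider distinct points $x,w$ of a line that meets $L$ in a point $y$ and is not contained in $L^\perp$. If $y\in\{x,w\}$, then $\phi(x)\perp\phi(w)$ by the definition of $\phi$. Otherwise, choose a plane through $xw$ and, in it, a line $N\neq xw$ through $w$. This plane meets $L$ only in $y$. So $N$ and the lines $xv$ with $v\in N\setminus\{w\}$ are disjoint from $L$. Hence $\phi(x)$ is collinear with at least two points of the line $\phi(N)$, and therefore with $\phi(w)$.

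\smallskip
Step~3 applies equally to $\phi^{-1}$. Since $xw=\{x,w\}^{\perp\perp}$ for distinct collinear points $x,w$, we conclude that $\phi$ is a collineation.
\end{proof}

\subsection{Point elations}

\begin{theorem}\label{main}
Every polar space of finite or infinite rank at least $3$ is Moufang.
\end{theorem}

\begin{proof}
Proposition~\ref{line} gives (M2). For (M1), let $a,a'\in\{x,x'\}^\perp$ be opposite $c$. The polar space $\{x,x'\}^\perp$ contains $c$ and has rank at least $2$. By Lemma~\ref{connected}, it suffices to treat the case that $a$ and $a'$ are distinct and collinear. Let $d$ be the point of $aa'$ collinear with $c$. By Proposition~\ref{line}, some line elation with center $(d,dc,c)$ maps $a$ to $a'$ and fixes $(dc)^\perp$ pointwise. It stabilizes all lines through $c$, and $(dc)^\perp$ contains $cx$ and $cx'$. So it is a point elation with center $(cx,c,cx')$.
\end{proof}

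\subsection{Roots and apartments}

\begin{observation}\label{fixed}
Suppose that a collineation stabilizes all lines through $c$ and maps a point $a$ opposite $c$ to $a'$. Then it fixes every $v\in\{c,a,a'\}^\perp$, because $cv\cap a^\perp=\{v\}=cv\cap a'^\perp$.
\end{observation}

\begin{coro}\label{roots}
If $\Delta$ has finite rank $n\geq3$, then the root elations of each root act transitively on the apartments containing that root.
\end{coro}

\begin{proof}
Let the root be defined by the frame $p_{\pm1},\dots,p_{\pm n}$.

\textbf{(First kind)} The frame of any apartment containing the root arises by replacing $p_{-1}$ with a point $a\in\{p_{\pm2},\dots,p_{\pm n}\}^\perp$ opposite $p_1$. By (M1), some point elation $\theta$ with center $(p_1p_2,p_1,p_1p_{-2})$ maps $p_{-1}$ to $a$. By Observation~\ref{fixed}, it fixes $\<p_{\pm2},\dots,p_{\pm n}\>$ pointwise, so it maps the given frame to the new one. In a maximal member $S$ of the apartment through $p_1$, it fixes pointwise a hyperplane missing $p_1$ and one of the lines $p_1p_{\pm2}$. By Fact~\ref{central}, it is the identity on $S$. Every member of the interior contains $p_1$ and lies in such an $S$. Hence $\theta$ is a root elation.

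\textbf{(Second kind)} The root contains the points $p_i$ with $i\neq-1,-2$ and the opposite lines $p_1p_{-2}$ and $p_2p_{-1}$. So the frame of any apartment containing it arises by replacing $p_{-2}$ with a point $m'\in p_1p_{-2}\setminus\{p_1\}$, and $p_{-1}$ with the point of $p_2p_{-1}$ collinear with $m'$. The collineation of Proposition~\ref{line}, for $(p,q,m)=(p_1,p_2,p_{-2})$, maps the given frame to the new one. Every member of the interior lies in $(p_1p_2)^\perp$ and contains $p_1$ or $p_2$. Hence this collineation is a root elation.
\end{proof}

\section{Elations of generalized quadrangles}\label{GQ}

We finish with the results of \cite{Busch} on quadrangles. Let $\Delta$ have finite rank $n\geq3$ and be \emph{thick}, meaning that each singular subspace of dimension $n-2$ lies in at least three maximal ones. For opposite singular subspaces $U,V$ of dimension $n-3$, consider the thick generalized quadrangle $\Gamma=U^\perp\cap V^\perp$. A root elation of $\Gamma$ is of one of the following two types, and for each type we choose a point $a\in\Gamma$ opposite $c$:
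\begin{enumerate}
\item[(P)] a point elation with center $(cx,c,cx')$, where we take $a\in\{x,x'\}^\perp$;
\item[(L)] a line elation with center $(d,dc,c)$, where we take $a\in d^\perp$.
\end{enumerate}
In a thick generalized quadrangle, the root elations of a root act freely on the apartments containing it \cite[\S4.4]{VMpolygons}. So a root elation is determined by its center and the image $a'$ of $a$.

\begin{coro}
The quadrangle $\Gamma$ is Moufang, and each of its point or line elations extends to an elation of $\Delta$ with the same center.
\end{coro}

\begin{proof}
Let $a'\in\Gamma$ be opposite $c$, with $a'\in\{x,x'\}^\perp$ in case (P) and $a'\in da$ in case (L). Theorem~\ref{main} gives an elation of $\Delta$ with the prescribed center that maps $a$ to $a'$. By Observation~\ref{fixed}, it fixes $U$ and $V$ pointwise, so it restricts to $\Gamma$. By uniqueness, every root elation of $\Gamma$ is such a restriction.
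\end{proof}

Choose opposite points $z\in U$ and $z'\in V$. From now on we work in the rank $3$ polar space $(U\cap z'^\perp)^\perp\cap(V\cap z^\perp)^\perp$. There $\Gamma=\{z,z'\}^\perp$, which we identify with $\Res(z)$. For opposite points $v,w$, the \emph{projection} $\Res(v)\to\Res(w)$ is the isomorphism that sends a line through $v$ to the line through $w$ meeting it. A \emph{self-projectivity of length $4$} is a composite of four projections that starts and ends in $\Res(z)$.

\begin{prop}
Every root elation of $\Gamma$ is a self-projectivity of length $4$.
\end{prop}

\begin{proof}
Let $c,a,a'$ be as above, and choose a third point $u$ on $zc$. It is opposite $z'$ and $a$. So the point $j$ of $z'a$ collinear with $u$ differs from $z'$ and $a$, and is opposite $z$ and $c$. The point $j'$ of $za'$ collinear with $j$ differs from $z$, and is therefore opposite $c$ and $u$. Finally, the point $u'$ of $jj'$ collinear with $c$ differs from $j$ and $j'$, and is therefore opposite $u$ and $z$. Consider
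\[
\psi\colon\Res(z)\to\Res(z')\to\Res(u)\to\Res(u')\to\Res(z).
\]
It maps $za\mapsto z'a\mapsto uj\mapsto jj'\mapsto za'$, so $\psi(a)=a'$. It fixes every point of $\Gamma\cap\{u,u'\}^\perp$. It also stabilizes every line $N$ of $\Gamma$ through $c$, since the first two projections return the plane $\<z,N\>=\<u,N\>$ to itself, and so do the last two.

In case (P), the points $x$ and $x'$ are collinear with $z,z',c,a,a'$, and hence with $u,j,j',u'$. So $\psi$ fixes $cx$ and $cx'$ pointwise.

In case (L), the points $j$ and $a'$ lie in the plane $\<z',d,a\>$. Hence $j'=a'$ and $u'\in c^\perp\cap\<z',d,a\>=z'd$. So $\psi$ fixes $cd$ pointwise. It stabilizes every line $N$ of $\Gamma$ through $d$, since the middle two projections return the plane $\<z',N\>=\<u',N\>$ to itself.

In both cases $\psi$ is a root elation with the given center that maps $a$ to $a'$, so it is the given one.
\end{proof}

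\end{document}
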